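# A short proof of the shift extension theorem for Exel–Laca algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bissacot, Díaz-Granados and Raszeja proved that, for a column-finite transition matrix, three properties are equivalent: the shift extends continuously to the generalized countable Markov shift, the canonical completely positive map preserves the Exel–Laca algebra, and the columns of the matrix satisfy a convergence condition. We prove their full theorem in about a page, using only Gelfand duality and the compactness of $\{0,1\}^{\mathbb N}$. The column condition turns out to be a finite rule on the matrix, and this rule gives a polynomial formula for the canonical map.

## 1. Introduction

For a finite $0$–$1$ matrix $A$, the Cuntz–Krieger algebra $\mathcal O_A$ carries the canonical map $Y\mapsto\sum_iS_iYS_i^*$, which acts on the diagonal subalgebra $\mathcal D_A$ as composition with the shift [CK]. Exel and Laca [EL] defined $\mathcal O_A$ for infinite matrices. The sum then converges in general only strongly, and it may leave the algebra. Correspondingly, the spectrum $X_A$ of $\mathcal D_A$ may contain "empty words", at which the shift is undefined.

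**Previous results.** For the analogous map on graph algebras, see [K]. Michimoto, Nakano, Toyokawa and Yoshida [MNTY] constructed the canonical map and the extended shift when $\mathcal O_A$ is unital, $A$ is mixing with bounded column sums, and every row is finite or cofinite.

The best known result is the main theorem of Bissacot, Díaz-Granados and Raszeja [BDR, §4]. It is the theorem below without condition (6), for irreducible column-finite $A$ with $\mathcal O_A$ unital. They credit condition (5), and the necessity of column-finiteness, to Exel. Theirs is the only proof I know of.

**What is new.** The contribution is a simpler proof. It replaces the two substantial implications of [BDR].

- To deduce the other conditions from the existence of the canonical map, [BDR] uses that $\mathcal D_A$ is maximal abelian. This is obtained from Renault's groupoid model [R1] and his work on Cartan subalgebras [R2]. We instead take a limit of diagonal matrix entries (Lemma 2 and Step 2).
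- To deduce the other conditions from the column condition, [BDR] uses the classification of the points of $X_A$ by stems and roots. It defines the extension by limits, checks that it is well defined, and proves continuity along four types of sequences. We instead derive a finite rule, condition (6), and write down one identity, formula (3.1) (Steps 3 and 4).

Neither maximal abelianness nor the classification of points is used or reproved. We keep two elementary ideas from [BDR]: Gelfand duality for conditions (1)–(3), and the observation, also in [MNTY], that column-finiteness makes most of the sums finite.

Condition (6), formula (3.1) and the dichotomy in Section 5 are new. The proof does not need irreducibility, and it treats the unital and unitized cases together.

## 2. Definitions and statement

Let $A$ be an $\mathbb N\times\mathbb N$ matrix of zeros and ones with no zero row. An *edge* is a pair $(i,j)$ with $A(i,j)=1$. Write $C^j=(A(k,j))_k\in\{0,1\}^{\mathbb N}$ for the $j$-th column. Convergence of columns is entrywise. The matrix is *column-finite* if each column has finitely many ones. Put
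$$\Sigma=\{x=x_0x_1\cdots : A(x_n,x_{n+1})=1\text{ for all }n\},\qquad \sigma x=x_1x_2\cdots .$$
Every edge is the beginning of a point of $\Sigma$.

**The algebras.** On $\ell^2(\Sigma)$, let $T_i\delta_x=\delta_{ix}$ if $A(i,x_0)=1$, and $T_i\delta_x=0$ otherwise. Then $T_i^*\delta_x=\delta_{\sigma x}$ if $x_0=i$, and $T_i^*\delta_x=0$ otherwise.

We identify bounded functions on $\Sigma$ with diagonal operators. Thus $P_i=T_iT_i^*$ is the indicator of $\{x_0=i\}$, and $Q_i=T_i^*T_i$ is the function $x\mapsto A(i,x_0)$. For every bounded function $a$,
$$T_iaT_i^*=P_i\cdot(a\circ\sigma).\tag{2.1}$$

For a finite word $u=u_1\cdots u_m$ and a finite set $F\subset\mathbb N$, put $T_u=T_{u_1}\cdots T_{u_m}$ and $Q_F=\prod_{k\in F}Q_k$. Empty products equal $1$. A *monomial* is an operator $T_uQ_FT_v^*$. Let $\mathcal G$ be the set of monomials with $u=v$; these are diagonal projections. Define
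$$\mathcal O=C^*(1,T_1,T_2,\dots),\qquad \mathcal D=C^*(\mathcal G),\qquad X=\text{the character space of }\mathcal D.$$
Write $a\mapsto\widehat a$ for the Gelfand isomorphism $\mathcal D\to C(X)$. Under the hypotheses of [BDR], these objects are their $\mathcal O_A$, $\mathcal D_A$ and $X_A$. Section 4 checks the conventions.

**The shift on $X$.** The functions $T_uT_u^*$ separate the points of $\Sigma$, so evaluation identifies $\Sigma$ with a subset of $X$.

A character $\xi$ is an *empty word* if $\xi(P_i)=0$ for all $i$. It then vanishes on $T_uQ_FT_u^*$ for every nonempty $u$, since this projection is at most $P_{u_1}$. So it is determined by the vector $C=(\xi(Q_k))_k$. As in [BDR], we denote it by $(e,R_C)$, where $R_C=\{k:C_k=1\}$.

Every other character $\xi$ has $\xi(P_i)=1$ for exactly one $i$. Its shift is defined by
$$(\sigma\xi)(a)=\xi(T_iaT_i^*),\qquad a\in\mathcal D.\tag{2.2}$$
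By (2.1) and $T_i\mathcal GT_i^*\subseteq\mathcal G$, this is a character, and on $\Sigma$ it is the usual shift.

**The canonical map.** The formula $V\delta_x=\delta_{x_0}\otimes\delta_{\sigma x}$ defines an isometry $V:\ell^2(\Sigma)\to\ell^2(\mathbb N)\otimes\ell^2(\Sigma)$. Hence
$$\theta(Y)=V^*(1\otimes Y)V=\sum_iT_iYT_i^*\qquad\text{(strong convergence)}$$
is a unital, completely positive, contractive map on $B(\ell^2(\Sigma))$. Summing (2.1) gives $\theta(a)=a\circ\sigma$ for diagonal $a$. In particular, $\alpha=\theta|_{\mathcal D}$ is a unital $*$-homomorphism into the diagonal operators, and
$$\theta(Q_k)(x)=A(k,x_1).\tag{2.3}$$

**Theorem.** *Let $A$ be column-finite with no zero row. The following are equivalent.*

1. *$\alpha(\mathcal G)\subseteq\mathcal D$.*
2. *$\alpha$ is a $*$-endomorphism of $\mathcal D$.*
3. *The shift (2.2) extends to a continuous map $\bar\sigma:X\to X$.*
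4. *$\theta(\mathcal O)\subseteq\mathcal O$; that is, the canonical map is well defined on $\mathcal O$.*
5. *For every sequence of edges $(i_n,j_n)$ with $i_n\to\infty$, if $C^{i_n}$ converges, then $C^{j_n}$ converges.*
6. *For every $k$ there are an $N$ and a polynomial $p$ such that*
$$A(k,j)=p\big(A(1,i),\dots,A(N,i)\big)\quad\text{for all edges }(i,j)\text{ with }i>N.$$

*When these hold, $\alpha$ is unital, $\bar\sigma$ is unique, and $\widehat{\alpha(a)}=\widehat a\circ\bar\sigma$ for all $a\in\mathcal D$. Moreover, in (5), the limit $\overline C=\lim C^{j_n}$ depends only on $C=\lim C^{i_n}$, and $\bar\sigma(e,R_C)=(e,R_{\overline C})$.*

## 3. Proof

The first lemma is standard; see [BEFR, Proposition 13].

**Lemma 1.** *The monomials span the $*$-algebra generated by $1$ and the $T_i$. Hence their span is dense in $\mathcal O$.*

*Proof.* Checking on basis vectors gives
$$T_i^*T_i=Q_i,\qquad T_i^*T_j=0\ \ (i\ne j),\qquad Q_kT_j=A(k,j)T_j,\qquad T_j^*Q_k=A(k,j)T_j^*.$$
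Each relation shortens or annihilates a product of $T$'s, $Q$'s and $T^*$'s. When none applies, the $T$'s come first, then the $Q$'s, then the $T^*$'s. The $Q$'s are commuting projections, so such a product is a monomial. ∎

**Lemma 2.** *Let $x^n\in\Sigma$ have first letter $i_n$, where $i_n\to\infty$ and $C^{i_n}\to C$. Then*
$$\omega_C(Y)=\lim_n\langle Y\delta_{x^n},\delta_{x^n}\rangle$$
*exists for every $Y\in\mathcal O$ and depends only on $C$ and $Y$. Also $x^n\to(e,R_C)$ in $X$.*

*Proof.* The vector states have norm one, so by Lemma 1 it suffices to treat $Y=T_uQ_FT_v^*$. The $n$-th term is then $\langle Q_FT_v^*\delta_{x^n},T_u^*\delta_{x^n}\rangle$. If $u$ or $v$ is nonempty, this is eventually $0$, because $i_n\to\infty$. Otherwise it is $\prod_{k\in F}A(k,i_n)$, which tends to $\prod_{k\in F}C_k$.

On $\mathcal D$, the functional $\omega_C$ is the limit of the characters $x^n$, so it is a character. It sends $P_k$ to $0$ and $Q_k$ to $C_k$, so it is $(e,R_C)$. ∎

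**Step 1: (1) ⇔ (2) ⇔ (3).** Conditions (1) and (2) are equivalent because $\alpha$ is a $*$-homomorphism and $\mathcal G$ generates $\mathcal D$.

Assume (2). Since $\alpha$ is unital, $\xi\mapsto\xi\circ\alpha$ is a continuous map $X\to X$. It extends (2.2): if $\xi(P_i)=1$, then
$$\xi(\alpha(a))=\xi(P_i\alpha(a))=\xi(T_iaT_i^*).$$

Assume (3), and let $a\in\mathcal D$. Then $\widehat a\circ\bar\sigma=\widehat b$ for some $b\in\mathcal D$. Evaluating on $\Sigma$ gives $b=a\circ\sigma=\alpha(a)$. This proves (2) and the identity $\widehat{\alpha(a)}=\widehat a\circ\bar\sigma$, which determines $\bar\sigma$.

**Step 2: each of (1) and (4) implies (5).** Either condition gives $\theta(Q_k)\in\mathcal O$ for all $k$. Let $(i_n,j_n)$ be edges with $i_n\to\infty$ and $C^{i_n}$ convergent. Choose $x^n\in\Sigma$ beginning with $i_nj_n$. By (2.3),
$$A(k,j_n)=\langle\theta(Q_k)\delta_{x^n},\delta_{x^n}\rangle,$$
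and this converges for every $k$ by Lemma 2.

**Step 3: (5) implies (6).** This is the compactness argument familiar from the Curtis–Hedlund–Lyndon theorem [H].

Suppose (6) fails for some $k$. Every function on a subset of $\{0,1\}^N$ is given by a polynomial. So for each $N$ there are edges $(i_N,j_N)$ and $(i'_N,j'_N)$ with $i_N,i'_N>N$, such that $C^{i_N}$ and $C^{i'_N}$ agree in their first $N$ entries, but
$$A(k,j_N)=0,\qquad A(k,j'_N)=1.$$
Pass to a subsequence along which $C^{i_N}$ converges. Then $C^{i'_N}$ has the same limit. Interleaving the two sequences of edges contradicts (5).

**Step 4: (6) implies (1) and (4).** For $k$, $N$ and $p$ as in (6),
$$\boxed{\ \theta(Q_k)=\sum_{i\le N}T_iQ_kT_i^*+\Big(1-\sum_{i\le N}P_i\Big)\,p(Q_1,\dots,Q_N).\ }\tag{3.1}$$
Indeed, both sides are diagonal with value $A(k,x_1)$ at $x$. For the right side, use (2.1) if $x_0\le N$, and apply (6) to the edge $(x_0,x_1)$ if $x_0>N$. Hence $\theta(Q_F)=\prod_{k\in F}\theta(Q_k)\in\mathcal D$ for every finite $F$.

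Every other monomial has $u$ or $v$ nonempty, say with first letter $j$. In
$$\theta(T_uQ_FT_v^*)=\sum_iT_{iu}Q_FT_{iv}^*,$$
only the finitely many $i$ with $A(i,j)=1$ contribute. The sum therefore lies in $\mathcal O$, and it lies in $\mathcal D$ if $u=v$. This proves (1). By Lemma 1 and the continuity of $\theta$, it also proves (4).

**Step 5: the action on empty words.** Assume the six conditions, and take $x^n$ as in Step 2. Column-finiteness and $i_n\to\infty$ force $j_n\to\infty$. Lemma 2 gives $x^n\to(e,R_C)$ and $\sigma x^n\to(e,R_{\overline C})$. By continuity, $\bar\sigma(e,R_C)=(e,R_{\overline C})$. In particular, $\overline C$ depends only on $C$. ∎

## 4. Agreement with the conventions of [BDR]

Let $A$ be irreducible, as in [BDR]. We check that the theorem above contains theirs.

**The representation.** In [BDR], $\mathcal D_A$ and the canonical map are defined by identifying $\mathcal O_A$ with $C^*(T_1,T_2,\dots)$ through $S_i\mapsto T_i$. This representation is faithful because $\mathcal O_A$ is simple for every infinite irreducible $A$ [EL, §14]. That fact serves only to identify the objects.

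**The unit.** Their generating set $\mathcal G_A$ for $\mathcal D_A$ omits inadmissible words $u$, which give $0$, and the case where $u$ and $F$ are both empty, which gives $1$. So our $\mathcal O$, $\mathcal D$, $X$ are their unital versions $\widetilde{\mathcal O}_A$, $\widetilde{\mathcal D}_A$, $\widetilde X_A$. This already gives the variant for nonunital $\mathcal O_A$ that they state in a remark.

Now suppose $\mathcal O_A$ is unital. Its unit fixes the ranges of all the $T_i$, so it equals $1$, and $\mathcal O_A=\mathcal O$. The projections
$$E_N=\prod_{k\le N}(1-P_k)(1-Q_k)$$
satisfy $T_kE_N=T_k^*E_N=0$ for $k\le N$. Hence $\|YE_N\|\to0$ for all $Y\in\mathcal O_A$. Taking $Y=1$ gives $E_N=0$ for large $N$. Expanding the product writes $1$ as a polynomial without constant term in the $P_k,Q_k\in\mathcal G_A$. Thus $\mathcal D_A=\mathcal D$ and $X_A=X$. Since $\alpha(1)=1$, condition (1) is the same for $\mathcal G_A$ as for $\mathcal G$.

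**The shift.** In [BDR], a character has coordinates $\xi_g=\xi(T_gT_g^*)$, indexed by reduced words $g$ in the free group on $\mathbb N$, with $T_{k^{-1}}=T_k^*$. The root of an empty word is $\{k:\xi_{k^{-1}}=1\}=\{k:\xi(Q_k)=1\}$, as here.

On the open set $\{\xi(P_i)=1\}$, their shift is $(\sigma\xi)_g=\xi_{ig}$. Both this formula and (2.2) are continuous in $\xi$ and give the usual shift on $\Sigma$. The set $\Sigma$ is dense in $X$, because an element of $\mathcal D$ vanishing on $\Sigma$ is zero. So the two shifts agree.

## 5. Two by-products

Lemma 2 also gives a quick proof of the companion result of [BDR] that column-finiteness is necessary.

**Proposition 3.** *Let $A$ be irreducible, but not assumed column-finite. If any of (1)–(4) holds, then $A$ is column-finite.*

*Proof.* The two lemmas and Step 1 do not use column-finiteness. In particular, each of (1)–(4) gives $\theta(\mathcal D)\subseteq\mathcal O$.

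Suppose column $j$ is infinite. Choose edges $(i_n,j)$ with $i_n\to\infty$ and $C^{i_n}\to C$. For every $a\in\mathcal D$ and every $y\in\Sigma$ beginning with $j$,
$$a(y)=\lim_n\theta(a)(i_ny)=\omega_C(\theta(a)).$$
Since $\mathcal D$ separates points, only one $y\in\Sigma$ begins with $j$. By irreducibility, $j$ lies on a cycle, so this $y$ is periodic. Then only finitely many letters can be reached from $j$, which contradicts irreducibility. ∎

The proof also shows that there is a gap between success and failure.

**Proposition 4.** *Let $A$ be as in the theorem. If (1)–(6) hold, then $\theta$ preserves the $*$-algebra generated by $1$ and the $T_i$, without taking closures. Otherwise some $\theta(Q_k)$ is at distance exactly $\tfrac12$ from $\mathcal O$.*

*Proof.* The first claim follows from Lemma 1 and the formulas in Step 4.

If (5) fails, there are a letter $k$ and edges $(i_n,j_n)$ with $i_n\to\infty$ and $C^{i_n}\to C$, such that $A(k,j_n)$ takes each of the values $0$ and $1$ infinitely often. By (2.3) and Lemma 2, every $Y\in\mathcal O$ satisfies
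$$\|\theta(Q_k)-Y\|\ge\max\{|\omega_C(Y)|,\ |1-\omega_C(Y)|\}\ge\tfrac12 .$$
Since $\theta(Q_k)$ is a projection, equality holds for $Y=\tfrac12\cdot1$. ∎
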